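\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,parskip}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}

\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\Ot}{\widetilde{\mathcal O}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ts}{\theta^\star}
\DeclareMathOperator{\tr}{tr}

\title{Paying $\sqrt d$ per Corruption in Robust Linear Contextual Bandits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We consider $d$-dimensional linear contextual bandits in which an adaptive adversary picks each action set and perturbs the rewards before the learner draws its action. Let $C$ be the sum, over the $T$ rounds, of the largest perturbation in each round. We give an algorithm with regret $\Ot(d\sqrt T+\sqrt d\,C)$ with high probability. This improves on the previous bound $\Ot(d\sqrt T+dC)$ and matches the known lower bound up to logarithmic factors. It settles a problem posed by Liu, Tajdini, Wagenmaker, and Wei (2024), who proved this rate for a fixed action set. The algorithm \emph{does not know} $C$, and it runs in time polynomial in $d$ and in the number of actions. If all nonzero gaps are at least $\Delta$, the same algorithm has regret $\Ot(d^2/\Delta+\sqrt d\,C)$, without knowing $\Delta$ either. Our approach extends the matrix counter that Castiglioni and Stradi (2026) introduced for robust pricing.
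\end{abstract}

\tableofcontents

\section{Introduction}

In a linear contextual bandit \cite{Aue02,APS11}, a learner is repeatedly offered a set of actions, picks one, and sees a noisy reward for that action alone.

We consider the \emph{corrupted} version of this problem. There is an unknown $\ts\in\mathbb R^d$. In round $t$, an adversary chooses an action set $\cA_t\subset\mathbb R^d$ and a hidden perturbation $c_t:\cA_t\to\mathbb R$. The learner then draws $a_t\in\cA_t$ and observes a reward with mean $\ip{\ts}{a_t}+c_t(a_t)$. The regret and the corruption level are:
\[
R_T=\sum_{t=1}^T\max_{a\in\cA_t}\ip{\ts}{a-a_t},
\qquad
C=\sum_{t=1}^T\max_{a\in\cA_t}|c_t(a)|.
\]
This is the original corruption measure of \cite{LMP18}, now called the \emph{weak} measure. Without corruption, the minimax regret is $\widetilde\Theta(d\sqrt T)$, and it drops to $\Ot(d^2/\Delta)$ when all nonzero gaps are at least $\Delta$ \cite{DHK08,APS11}.

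The cost of corruption has been known only up to a factor $\sqrt d$. The best upper bound is $\Ot(d\sqrt T+dC)$ \cite{HZZG22}, while the best lower bound is $\widetilde\Omega(d\sqrt T+\sqrt d\,C)$ \cite{DHK08,LSW20}. Liu, Tajdini, Wagenmaker, and Wei \cite{LTWW24} closed this gap when the action set never changes, and they listed adaptively chosen action sets as an open problem:
\begin{quote}
\emph{Is regret $\Ot(d\sqrt T+\sqrt d\,C)$ attainable when an adaptive adversary chooses the action sets?}
\end{quote}
We show that it is, by an efficient algorithm that is not told $C$. The algorithm also keeps the gap-dependent rate, with the same additive corruption term. To our knowledge, no earlier algorithm for adversarial action sets and unknown $C$ had regret polylogarithmic in $T$ plus a term linear in $C$, for any dependence on $d$.

\subsection{Our Results and Techniques}

\begin{theorem*}[Theorem~\ref{thm:main}]
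There is a randomized algorithm, with inputs $T$ and $\delta$ only, such that with probability at least $1-\delta$:
\[
R_T=\Ot\left(\min\left\{\frac{d^2}{\Delta},\,d\sqrt T\right\}+\sqrt d\,C\right),
\]
where $\Delta$ is the smallest nonzero gap over all rounds. Round $t$ takes $\Ot(|\cA_t|d^2+d^3)$ arithmetic operations.
\end{theorem*}

Our starting point is the work of Castiglioni and Stradi \cite{CS26} on robust contextual pricing. Their seller \emph{commits} to a prediction when past evidence covers the current context, and \emph{explores} otherwise. A determinant potential limits the number of explorations. When $C$ is unknown, commitments are \emph{checked} at random, with a probability read off a matrix counter $M$. A vector $a$ has score $\gamma=\|a\|_{M^{-1}}$ and is checked with probability proportional to $\gamma$. It is then inserted as $M\gets M+aa^\top/\gamma$, whether or not the check took place. Checks thus become rare only along directions that have been seen often, which is the right behavior for adversarial contexts.

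We keep this architecture, but two things must change. A round now offers a whole set of vectors, of any rank. Moreover, rewards are noisy, so no single check can refute a prediction and trigger a reset. We first deal with the sets, in a model where checks cost nothing, and then account for the cost of the checks.

\paragraph{Free Checks}
We build a \emph{predictor} with two parameters: an \emph{age} $m$ and a checking probability $q$. Given a set $S$, it proposes a distribution on $S$, called a design, and either explores or commits to an estimate of all rewards in $S$. It explores only $\Ot(dm)$ times. When it commits, its error on $S$ is at most $\Ot(\sqrt{d/(mq)})+e_t$, where the terms caused by corruption satisfy $\sum_te_t^2=\Ot(C^2/m)$. Two ideas lead to this bound.

\emph{Saturated Insertions.} A counter $V$ receives the second moment $G$ of the design, capped from above at a small multiple $\tau V$ of itself. The cap limits how far one corrupted round can move the estimate. For a single vector at the exploration threshold, this is the normalized insertion of \cite{CS26}, up to a factor two.

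\emph{One Counter per Rank.} If a design spreads evenly over $k$ directions, the worst error on $S$ can be $\sqrt k$ times the root mean square error under the design. The cap $\tau=1/(km)$ offsets this factor exactly, but it suits only that value of $k$. We therefore keep one counter for each $k\in\{1,2,4,\dots\}$. Our main technical step is a dichotomy that holds for \emph{every} set and \emph{every} state of the counters. Either some design makes one of the determinants grow quickly, or some design lets the counters jointly predict the whole set, at the loss of only a factor $\mathcal O(\log d)$.

\paragraph{From Free Checks to Bandit Feedback}
For each accuracy $\epsilon\in\{1/2,1/4,\dots\}$, we run predictors of geometrically increasing ages, with $q\approx d/(m\epsilon^2)$. In each round we find the youngest one that wants to explore, and we use its predecessor to discard actions that look worse than the best by more than $2\epsilon$. The surviving actions are passed to the next accuracy.

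A predictor of age $m$ is then used only $\Ot(dm)$ times. Hence it makes $\Ot(d^2/\epsilon^2)$ checks, each costing $\mathcal O(\epsilon)$ plus corruption terms. By Cauchy--Schwarz, its corruption terms add up to:
\[
\Ot\left(\sqrt{dm}\cdot\sqrt{C^2/m}\right)=\Ot(\sqrt d\,C).
\]
The age cancels, and this is why $C$ need not be known. No reset is needed either: a predictor that has been fooled is superseded, direction by direction, by an older one that has its own data.

\subsection{Related Works and the Limits of Earlier Techniques}

\paragraph{Fixed Action Sets}
For multi-armed bandits, \cite{LMP18} introduced subsampled copies of a learner as a defense against unknown corruption. The algorithm of \cite{GKT19} made the corruption term additive, by relying only on the previous epoch and sampling each arm according to its estimated gap. Our ages can be viewed as direction-dependent versions of these epochs. For linear bandits, gap-dependent bounds appear in \cite{LLS19,WDZ22}, and the rate $\Ot(d\sqrt T+\sqrt d\,C)$ is due to \cite{LTWW24}. The elimination algorithm of \cite{LTWW24} samples from one optimal design for a whole epoch, which is impossible when the adversary changes the set in each round. Recent progress on adversarial rewards \cite{DG26} and on best-of-both-worlds guarantees \cite{ZT26} also concerns fixed sets.

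\paragraph{Uncertainty Weighting}
The algorithm of \cite{HZZG22} lowers the regression weight of uncertain actions, and our cap is a matrix analogue of that rule. Given $C$, it has regret $\Ot(d\sqrt T+dC)$ and a gap-dependent refinement; see \cite{TF26} for heavy-tailed noise. These bounds hold even for the \emph{strong} measure $\sum_t|c_t(a_t)|$, for which the factor $d$ is necessary \cite{BLKS21}. They cannot be sharpened in our setting, since deterministic algorithms pay $\Omega(dC)$ under the weak measure too \cite{LTWW24}. Under the strong measure, adapting to an unknown corruption level is impossible in general \cite{HZZG22}.

\paragraph{Misspecification and Model Selection}
The method of \cite{FGMZ20} has the right factor $\sqrt d$, but it multiplies $(T\sum_t\max_ac_t(a)^2)^{1/2}$. This quantity is at least $C$ and can be as large as $\sqrt{CT}$. The reduction of \cite{WDZ22} removes the knowledge of $C$ from $\sqrt T$-type bounds, and it inherits the dependence on $d$ of its base algorithm. Their gap-dependent result uses the gap between the two best policies, and it does not cover changing action sets. Other results for unknown $C$ assume that the contexts are i.i.d.\ \cite{HYF23,KI23} or Markovian \cite{BHF26}.

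\paragraph{Borrowed Tools}
Elimination across accuracies within one round comes from \cite{Aue02,CLRS11}. Our test adapts the iteration of \cite{CCLY19} for computing the optimal designs of \cite{KW60}, together with its averaging argument. The cap is the parallel sum of \cite{AD69}, and the noise analysis follows the recursions of \cite{DHK08,ZGS21}. Table~\ref{tab:comparison} summarizes the known guarantees.

\begin{table}[t]
\centering\small
\caption{Regret under the weak measure, omitting logarithmic factors. The last column indicates a gap-dependent bound polylogarithmic in $T$. ($^*$Unknown $C$ is discussed in an appendix of that paper.)}
\label{tab:comparison}
\begin{tabular}{llccc}
\toprule
\textbf{Work}&\textbf{Regret}&\textbf{Action sets}&\textbf{Needs $C$}&\textbf{Gap bound}\\
\midrule
\cite{FGMZ20}&$d\sqrt T+\sqrt{dCT}$&adversarial&no&no\\
\cite{WDZ22}&$d^{4.5}\sqrt T+d^4C$&adversarial&no&no\\
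\cite{HZZG22}&$d\sqrt T+dC$&adversarial&yes&yes\\
\cite{HYF23,BHF26}&$d\sqrt T+d^{3/2}C$&i.i.d., Markovian&no&no\\
\cite{LTWW24}&$d\sqrt T+\sqrt d\,C$&fixed&yes$^*$&no\\
\textbf{This work}&$d\sqrt T+\sqrt d\,C$&adversarial&no&yes\\
\bottomrule
\end{tabular}
\end{table}

\section{Linear Contextual Bandits}

\paragraph{Notation}
We write $[n]=\{1,\dots,n\}$, and $I$ is the identity matrix. For $M\succeq0$, we let $\|x\|_M^2=x^\top Mx$ and denote the pseudoinverse by $M^+$. For every nonzero $x$ in the range of $M$:
\begin{equation}\label{eq:dual}
\|x\|_{M^+}^2=\sup_v\left\{2\ip vx-\|v\|_M^2\right\},
\qquad
\frac1{\|x\|_{M^+}^2}=\min_{v:\ip vx=1}\|v\|_M^2.
\end{equation}
For a distribution $\mu$ on a finite set of vectors, let $G(\mu)=\sum_x\mu(x)xx^\top$. The symbol $\Ot$ hides powers of logarithms of $d$, $T$, and $1/\delta$; in running times it also hides $\log|\cA_t|$.

\subsection{Uncorrupted Linear Contextual Bandits}

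Fix $T\ge2$ and an unknown $\ts$ with $\|\ts\|_2\le\sqrt d$. In round $t$, an adversary who knows the whole past chooses a finite nonempty set $\cA_t$. Each $a\in\cA_t$ satisfies $\|a\|_2\le1$ and $|\ip{\ts}a|\le1$. The learner sees $\cA_t$, plays $a_t\in\cA_t$, and observes $y_t\in[-1,1]$ with mean $\ip{\ts}{a_t}$. The \emph{gap} of $a$ is $\Delta_t(a)=\max_{a'\in\cA_t}\ip{\ts}{a'-a}$, so that $R_T=\sum_t\Delta_t(a_t)$.

Our regret bounds do not depend on $|\cA_t|$. Compact action sets can therefore be replaced by finite nets, at a computational cost.

\subsection{Robust Linear Contextual Bandits}

Together with $\cA_t$, the adversary now chooses a hidden function $c_t:\cA_t\to\mathbb R$. Let $\cF_t$ contain the past, $\cA_t$, and $c_t$, but not the learner's random draws of round $t$, and write $\E_t=\E[\,\cdot\mid\cF_t]$. Given $\cF_t$ and those draws, the observation $y_t\in[-1,1]$ has mean $\ip{\ts}{a_t}+c_t(a_t)$. We set:
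\[
\bar c_t=\max_{a\in\cA_t}|c_t(a)|,\qquad C=\sum_{t=1}^T\bar c_t.
\]
The level $C$ may be random, and our bounds hold for its realized value. Gaps and regret still refer to the uncorrupted means.

For $\delta\in(0,1)$, we use the following parameters throughout:
\begin{gather*}
\cK=\{1,2,4,\dots,2^{\lfloor\log_2d\rfloor}\},\qquad \ell=|\cK|,\qquad J=\lceil\log_2T\rceil,\qquad D=d\log(1+T),\\
L=\log(5J^2\ell/\delta),\qquad \Gamma=4D+6L^2,\qquad \beta=32\ell^2\Gamma.
\end{gather*}
Note that $L\ge1$, $D\ge d$, and $\beta=\Ot(d)$.

\section{Reward Prediction with Free Checks}\label{sec:predictor}

In this section we ignore regret and ask only for accurate estimates. A predictor has an age $m\ge1$ and a checking probability $q\in(0,1]$, with $mq\ge16d$.

In round $t$, it may be shown a nonempty set $S_t\subseteq\cA_t$. It answers \textsc{Explore} or \textsc{Commit} and proposes a design $\pi_t$ on $S_t$. A commit also comes with an estimate $\widehat\theta_t$. The round is then declared \emph{active} or not, and only active rounds change the predictor's state. The set $S_t$ and the decision to activate can be arbitrary, provided they are $\cF_t$-measurable.

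In an active round, a \emph{check} occurs with conditional probability $q$; we denote its indicator by $\chi_t$. Given a check, $a_t$ is drawn from $\pi_t$ and the predictor receives $y_t$.

\subsection{Algorithmic Approach}

For $G\succeq0$ and $W\succ0$, the \emph{parallel sum} of $G$ and $W$ is:
\[
G:W=W(G+W)^{-1}G=G-G(G+W)^{-1}G=W-W(G+W)^{-1}W.
\]
It acts as a smooth minimum of the two matrices. We need the following standard properties.

\begin{lemma}\label{lem:parallel}
Let $P=W(G+W)^{-1}$ and $\Lambda=PG=G:W$. Then:
\begin{enumerate}
\item[(a)] $0\preceq\Lambda\preceq G$ and $\Lambda\preceq W$, and $\Lambda$ is a concave function of $G$ in the semidefinite order.
\item[(b)] $PGP^\top\preceq\Lambda$.
\item[(c)] $\|Px\|_{W^{-1}}\le\|x\|_{G^+}$ for every $x$ in the range of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $u\mapsto\|u\|_G^2+\|v-u\|_W^2$ is minimized at $u=P^\top v$, with value $v^\top\Lambda v$. Thus $v^\top\Lambda v$ is a minimum of nonnegative affine functions of $G$. The choices $u=v$ and $u=0$ complete (a). Dropping the second term at the minimizer gives (b). Finally, $W\preceq G+W$ gives $\|Px\|_{W^{-1}}\le\|x\|_{(G+W)^{-1}}$, which is at most $\|x\|_{G^+}$ by \eqref{eq:dual}.
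\end{proof}

For each $k\in\cK$, the predictor stores a counter $V_k$, initially $I$, and a vector $b_k$, initially $0$. For a distribution $\mu$, define:
\begin{gather*}
W_k=\frac{V_k}{km},\qquad
\Lambda_k(\mu)=G(\mu):W_k,\qquad
n_k(\mu)=\tr\big(W_k^{-1}\Lambda_k(\mu)\big),\\
F(\mu)=\sum_{k\in\cK}k\Lambda_k(\mu),\qquad
\sigma_\mu(x)=\|x\|_{F(\mu)^+}^2.
\end{gather*}
Roughly, $n_k(\mu)$ counts the directions in which the design reaches the cap of counter $k$. The \emph{score} $\sigma_\mu(x)$ measures how hard it is for the counters to predict $x$ jointly. By Lemma~\ref{lem:parallel}(a), both $n_k$ and $F$ are concave in $\mu$ and nonnegative.

\paragraph{Test}
Algorithm~\ref{alg:test} chooses the answer and the design. It shifts mass toward actions with high scores, and stops early if some counter $k$ has $n_k\ge k/2$. In the trivial case $S=\{0\}$, it commits with the point mass at $0$ and with $\widehat\theta=0$.

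\begin{algorithm}[t]
\caption{\textsc{Test}$(S)$}\label{alg:test}
\begin{algorithmic}[1]
\State Set $r=\max\{1,\lceil\log_2|S|\rceil\}$, and let $\mu_1$ be uniform on $S\setminus\{0\}$
\State Compute $\nu$ with support $S\setminus\{0\}$ and $\|x\|^2_{G(\nu)^+}\le2d$ for all $x\in S$\label{line:nu}
\For{$s=1,\dots,r$}
\If{$n_k(\mu_s)\ge k/2$ for some $k\in\cK$}
\State \Return \textsc{Explore} with $\pi=(\mu_s+\nu)/2$
\EndIf
\State Set $z_s=\sum_x\mu_s(x)\sigma_{\mu_s}(x)$ and $\mu_{s+1}(x)=\mu_s(x)\sigma_{\mu_s}(x)/z_s$
\EndFor
\State \Return \textsc{Commit} with $\pi=(\bar\mu+\nu)/2$, where $\bar\mu=\frac1r\sum_{s=1}^r\mu_s$
\end{algorithmic}
\end{algorithm}

\paragraph{Commit}
The estimate is a matrix-weighted average of the estimates $V_k^{-1}b_k$:
\begin{equation}\label{eq:estimate}
\widehat\theta=F(\pi)^+\sum_{k\in\cK}k\Lambda_k(\pi)V_k^{-1}b_k.
\end{equation}

\paragraph{Update}
At the end of an active round, whichever answer was given, the predictor performs for every $k\in\cK$:
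\begin{equation}\label{eq:update}
V_k\gets V_k+\Lambda_k(\pi_t),\qquad
b_k\gets b_k+\frac{\chi_t}{q}\,P_ka_ty_t,
\qquad\text{where }P_k=W_k\big(G(\pi_t)+W_k\big)^{-1}.
\end{equation}
All right-hand sides use the state before the update. As in \cite{CS26}, the counter advances even when no check occurs.

To compare the two insertions, let $S=\{a\}$, $M=mV_1$, and $\gamma=\|a\|_{M^{-1}}$. Then \eqref{eq:update} adds $m\,aa^\top/(1+m^2\gamma^2)$ to $M$. This is at most $aa^\top/(2\gamma)$, with equality at $\gamma=1/m$. The test explores exactly when $\gamma\ge1/m$, and in Section~\ref{sec:bandit} the checking probability is proportional to $1/m$.

\subsection{An Error Bound of Order $\sqrt{d/(mq)}$ plus Corruption}

We first prove the dichotomy behind the test. We then bound the number of explorations and the two sources of error.

\subsubsection{The Test Always Finds a Useful Design}

If no counter stops the test, then the \emph{average} score is small. The reason is that counter $k$ caps fewer than $k$ directions, while it supplies weight of order $k$ to all the others.

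\begin{lemma}\label{lem:average}
The matrices $F(\mu)$ and $G(\mu)$ have the same range. If $n_k(\mu)<k/2$ for every $k\in\cK$, then $\sum_x\mu(x)\sigma_\mu(x)\le2\ell$.
\end{lemma}

\begin{proof}
Write $G=G(\mu)$ and $F=F(\mu)$, and let $H_k=G^{1/2}(G+W_k)^{-1}G^{1/2}$. Then $0\preceq H_k\prec I$ and $\tr H_k=n_k(\mu)$. Since $\Lambda_k(\mu)=G^{1/2}(I-H_k)G^{1/2}$, we have:
\[
F=G^{1/2}NG^{1/2},\qquad N=\sum_{k\in\cK}k(I-H_k)\succ0.
\]
This proves the claim about ranges. Moreover, \eqref{eq:dual} gives $\|G^{1/2}z\|_{F^+}^2\le\|z\|_{N^{-1}}^2$ for every $z$. Hence:
\[
\sum_x\mu(x)\sigma_\mu(x)=\tr\big(G^{1/2}F^+G^{1/2}\big)\le\tr N^{-1}.
\]
Let $\lambda_1\le\dots\le\lambda_d$ be the eigenvalues of $N$. As $\tr H_k<k/2$, the $k$-th largest eigenvalue of $H_k$ is below $1/2$. Since $N\succeq k(I-H_k)$, it follows that $\lambda_i\ge k/2$ for all $i\ge k$. The intervals $[k,2k)$ with $k\in\cK$ cover $[d]$, and each contains $k$ integers. Therefore $\tr N^{-1}\le\sum_{k\in\cK}k\cdot(2/k)=2\ell$.
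\end{proof}

The iteration turns this bound on the average score into a bound on the largest score.

\begin{lemma}\label{lem:dichotomy}
The design $\pi$ returned by \textsc{Test} is such that $G(\pi)$ has range $\operatorname{span}S$, and $\|x\|_{G(\pi)^+}^2\le4d$ for all $x\in S$. Moreover:
\begin{enumerate}
\item[(a)] If the answer is \textsc{Explore}, then $n_k(\pi)\ge k/4$ for some $k\in\cK$.
\item[(b)] If the answer is \textsc{Commit}, then $\sigma_\pi(x)\le8\ell$ for all $x\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim follows from $G(\pi)\succeq G(\nu)/2$, and (a) follows from the concavity and nonnegativity of $n_k$.

For (b), fix a nonzero $x\in S$. By induction, every $\mu_s$ has support $S\setminus\{0\}$, because nonzero vectors in the range of $F(\mu_s)$ have positive scores. Lemma~\ref{lem:average} gives $z_s\le2\ell$ for all $s$. Unrolling the iteration:
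\[
\prod_{s=1}^r\sigma_{\mu_s}(x)=\frac{\mu_{r+1}(x)}{\mu_1(x)}\prod_{s=1}^rz_s\le|S|\,(2\ell)^r\le(4\ell)^r.
\]
By \eqref{eq:dual} and the concavity of $F$, the function $\mu\mapsto1/\sigma_\mu(x)$ is concave on distributions with this support. Together with the AM--GM inequality, this yields:
\[
\frac1{\sigma_{\bar\mu}(x)}\ge\frac1r\sum_{s=1}^r\frac1{\sigma_{\mu_s}(x)}\ge\left(\prod_{s=1}^r\sigma_{\mu_s}(x)\right)^{-1/r}\ge\frac1{4\ell}.
\]
Since $F(\pi)\succeq F(\bar\mu)/2$, we conclude that $\sigma_\pi(x)\le8\ell$.
\end{proof}

The same argument shows how to compute $\nu$ in Line~\ref{line:nu}. Run the loop with $G$ in place of $F$ and without the early exit. Then $z_s\le d$, and the average of the iterates has the required property \cite{CCLY19}.

\subsubsection{Bounding Exploration Rounds}

From now on, when $k$ is fixed, we write $V_t,b_t$ for the state of counter $k$ before round $t$, and $G_t,P_t,\Lambda_t$ for the matrices of round $t$. In inactive rounds these three matrices are set to zero. With $\tau=1/(km)\le1$, Lemma~\ref{lem:parallel}(a) gives:
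\begin{equation}\label{eq:cap}
V_{t+1}=V_t+\Lambda_t,\qquad 0\preceq\Lambda_t\preceq\tau V_t,\qquad \log\det V_{T+1}\le D.
\end{equation}
The last bound holds because $\tr\Lambda_t\le\tr G_t\le1$, so that $\tr V_{T+1}\le d+T$.

\begin{lemma}\label{lem:explore}
At most $8\ell Dm$ active rounds have the answer \textsc{Explore}.
\end{lemma}

\begin{proof}
In such a round, let $k$ be given by Lemma~\ref{lem:dichotomy}(a). The eigenvalues of $V_t^{-1}\Lambda_t$ lie in $[0,1]$, where $\log(1+z)\ge z/2$. Hence:
\[
\log\det V_{t+1}-\log\det V_t\ge\frac12\tr(V_t^{-1}\Lambda_t)=\frac{n_k(\pi_t)}{2km}\ge\frac1{8m}.
\]
The sum of the log-determinants of the $\ell$ counters starts at zero, never decreases, and is at most $\ell D$.
\end{proof}

\subsubsection{Bounding the Effect of Corruption}

Fix $k$. In an active round, the increment of $b_t$ splits into signal, corruption, and noise:
\[
\frac{\chi_t}qP_ta_ty_t=\Lambda_t\ts+u_t+\xi_t,\qquad
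u_t=P_t\,\E_{x\sim\pi_t}[c_t(x)x],\qquad \E_t[\xi_t]=0.
\]
Here we use that $c_t$ is chosen before the learner's draws. In inactive rounds, set $u_t=\xi_t=0$. Let $U_t=\sum_{s<t}u_s$ and $Z_t=\sum_{s<t}\xi_s$. Then $b_t=(V_t-I)\ts+U_t+Z_t$, and so:
\begin{equation}\label{eq:split}
V_t^{-1}b_t-\ts=V_t^{-1}(Z_t-\ts)+V_t^{-1}U_t.
\end{equation}

Let $C_{\rm act}$ be the sum of $\bar c_t$ over the active rounds. The next lemma holds on every execution. It says that corruption is used up whenever it causes an error, because the counter then grows along the direction of that error.

\begin{lemma}\label{lem:bias}
For every $k\in\cK$, we have $\sum_t\|V_t^{-1}U_t\|_{\Lambda_t}^2\le2C_{\rm act}^2/(km)$.
\end{lemma}

\begin{proof}
Consider an active round. For every $v$, Cauchy--Schwarz, Lemma~\ref{lem:parallel}(b), and \eqref{eq:cap} give:
\[
\ip v{u_t}=\E_{x\sim\pi_t}\big[c_t(x)\ip{P_t^\top v}x\big]\le\bar c_t\|P_t^\top v\|_{G_t}\le\bar c_t\|v\|_{\Lambda_t}\le\bar c_t\sqrt\tau\,\|v\|_{V_t}.
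\]
Thus $\|u_t\|_{V_t^{-1}}\le\sqrt\tau\,\bar c_t$.

Let $\phi_t=\|U_t\|_{V_t^{-1}}$ and $g_t=\|V_t^{-1}U_t\|_{\Lambda_t}^2$. We apply the inequality $(I+K)^{-1}\preceq I-K/2$, valid for $0\preceq K\preceq I$, to $K=V_t^{-1/2}\Lambda_tV_t^{-1/2}$. It gives $\|U_t\|_{V_{t+1}^{-1}}^2\le\phi_t^2-g_t/2$, and therefore:
\[
\phi_{t+1}\le\sqrt{\phi_t^2-g_t/2}+\sqrt\tau\,\bar c_t.
\]
Let $C_t$ be the sum of $\bar c_s$ over the active rounds $s\le t$. The last display implies $\phi_t\le\sqrt\tau\,C_{t-1}$ by induction. Squaring the display then yields:
\[
\phi_{t+1}^2\le\phi_t^2-\frac{g_t}2+2\tau C_{t-1}\bar c_t+\tau\bar c_t^2=\phi_t^2-\frac{g_t}2+\tau\big(C_t^2-C_{t-1}^2\big).
\]
Nothing changes in inactive rounds. Summing over $t$ and using $\phi_1=0$ proves the lemma.
\end{proof}

\subsubsection{Bounding the Noise}

Subsampling multiplies the variance of the noise by $1/q$, and the cap keeps each increment small.

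\begin{lemma}\label{lem:noise}
Fix $k\in\cK$. With probability at least $1-2e^{-L}$, we have $\|Z_t\|_{V_t^{-1}}^2\le\Gamma/q$ for all $t\le T+1$.
\end{lemma}

The proof is a self-normalized martingale argument and is given in Appendix~\ref{app:noise}.

\subsubsection{Final Result}

For an active commit round, define the corruption term:
\[
e_t=\left(8\ell\sum_{k\in\cK}k\,\|V_{k,t}^{-1}U_{k,t}\|_{\Lambda_{k,t}}^2\right)^{1/2},
\]
where the index $k$ has been restored.

\begin{theorem}\label{thm:predictor}
A predictor with age $m$ and checking probability $q$ satisfies the following.
\begin{enumerate}
\item[(a)] It has at most $8\ell Dm$ active explore rounds.
\item[(b)] Over its active commit rounds, $\sum_te_t^2\le16\ell^2C_{\rm act}^2/m$.
\item[(c)] With probability at least $1-2\ell e^{-L}$, in every active commit round:
\[
\max_{x\in S_t}|\ip{\widehat\theta_t-\ts}x|\le\sqrt{\frac\beta{mq}}+e_t.
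\]
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) is Lemma~\ref{lem:explore}. Part (b) follows by multiplying the bound of Lemma~\ref{lem:bias} by $8\ell k$ and summing over $k$.

For (c), we work on the event that Lemma~\ref{lem:noise} holds for all $k$. Fix an active commit round, drop the index $t$, and let $F=F(\pi)$ and $h_k=V_k^{-1}b_k-\ts$. Every $x\in S$ lies in the range of $F$, so $\ip{\ts}x=\sum_kk\ip{F^+x}{\Lambda_k\ts}$. By \eqref{eq:estimate} and Cauchy--Schwarz:
\[
|\ip{\widehat\theta-\ts}x|=\left|\sum_kk\ip{F^+x}{\Lambda_kh_k}\right|
\le\left(\sum_kk\|F^+x\|_{\Lambda_k}^2\right)^{1/2}\left(\sum_kk\|h_k\|_{\Lambda_k}^2\right)^{1/2}.
\]
The first factor equals $\sqrt{\sigma_\pi(x)}$, which is at most $\sqrt{8\ell}$ by Lemma~\ref{lem:dichotomy}(b). We split the second factor using \eqref{eq:split} and the triangle inequality. The terms $V_k^{-1}U_k$ contribute $e_t$ to the product. For the other terms, $k\Lambda_k\preceq V_k/m$ and $\|\ts\|_{V_k^{-1}}^2\le d\le\Gamma/q$ give:
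\[
k\|V_k^{-1}(Z_k-\ts)\|_{\Lambda_k}^2\le\frac1m\|Z_k-\ts\|_{V_k^{-1}}^2\le\frac{4\Gamma}{mq}.
\]
They therefore contribute at most $\sqrt{8\ell\cdot4\ell\Gamma/(mq)}=\sqrt{\beta/(mq)}$.
\end{proof}

\section{From Free Checks to Bandit Feedback}\label{sec:bandit}

We now pay for the checks. To keep them cheap, a predictor of accuracy $\epsilon$ is shown only actions that already appear to be $\mathcal O(\epsilon)$-optimal.

\subsection{Algorithmic Approach}

For every \emph{scale} $j\in[J]$ and every $i\in\{0,\dots,J\}$, we create a predictor $(j,i)$ with checking probability $q_i$ and age $m_{j,i}$, where:
\[
q_i=\frac{2^{-i}}{2J},\qquad m_{j,i}=\frac{\beta4^j}{q_i},\qquad \epsilon_j=2^{-j}.
\]
Then $m_{j,i}q_i=\beta4^j\ge16d$, and the noise term in Theorem~\ref{thm:predictor}(c) equals $\epsilon_j$.

Algorithm~\ref{alg:main} combines these predictors. It activates at most two of them per scale, so the probabilities in Line~\ref{line:select} sum to at most one. The tests are deterministic, so the sets and the activations are $\cF_t$-measurable. Each predictor therefore faces the protocol of Section~\ref{sec:predictor}.

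\begin{algorithm}[t]
\caption{Robust Linear Contextual Bandits with Unknown Corruption}\label{alg:main}
\begin{algorithmic}[1]
\Require Horizon $T$, confidence $\delta$
\For{$t=1,\dots,T$}
\State Observe $\cA_t$, and set $S^1=\cA_t$ and $j=1$
\While{$j\le J$}
\State Run \textsc{Test}$(S^j)$ on predictors $(j,0),(j,1),\dots,(j,J)$
\State Let $i$ be the first index answering \textsc{Explore}, or $i=J+1$ if there is none
\State \textbf{if} $i\le J$ \textbf{then} activate $(j,i)$
\State \textbf{if} $i=0$ \textbf{then} leave the while loop
\State Activate $(j,i-1)$, and let $\widehat\theta$ be its estimate
\State Set $S^{j+1}=\{x\in S^j:\ip{\widehat\theta}x\ge\max_{x'\in S^j}\ip{\widehat\theta}{x'}-2\epsilon_j\}$ and $j\gets j+1$
\EndWhile
\State Select at most one active predictor, choosing $(j',i')$ with probability $q_{i'}$\label{line:select}
\State If one is selected, draw $a_t$ from its design; otherwise play any $a_t\in S^j$
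\State Observe $y_t$, and apply \eqref{eq:update} to all active predictors, with $\chi_t=1$ only for the selected one
\EndFor
\end{algorithmic}
\end{algorithm}

\subsection{A $\Ot(\min\{d^2/\Delta,\,d\sqrt T\}+\sqrt d\,C)$ Regret Bound}

We assign a \emph{label} $j_t\in[J+1]$ to each round. If a predictor is selected, $j_t$ is its scale. Otherwise, $j_t$ is the final value of $j$. In both cases $a_t\in S^{j_t}$.

Let $e_{t,j}$ be the corruption term of the active committing predictor at scale $j$, or zero if there is none. Let $B_t=\sum_{j\in[J]}e_{t,j}$. We bound the gap of $a_t$ in terms of $j_t$ and $B_t$, and then control these two quantities separately.

\subsubsection{Surviving Actions Have Small Gaps}

Corruption may cause the best action to be discarded. The resulting losses add up across scales without being amplified.

\begin{lemma}\label{lem:gap}
Suppose that Theorem~\ref{thm:predictor}(c) holds for all predictors. Then, in every round:
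\[
\Delta_t(a_t)\le8\cdot2^{-j_t}+2B_t.
\]
\end{lemma}

\begin{proof}
Fix $t$, and let $v_j=\max_{x\in S^j}\ip{\ts}x$. Suppose that $S^{j+1}$ is formed, using an estimate $\widehat\theta$. The error of this estimate on $S^j$ is at most $\epsilon_j+e_{t,j}$. Hence every $x\in S^{j+1}$ satisfies:
\[
\ip{\ts}x\ge v_j-4\epsilon_j-2e_{t,j}.
\]
We also claim that $v_{j+1}\ge v_j-2e_{t,j}$. This is clear if a best action $x^\star$ of $S^j$ survives. Otherwise, the maximizer $\widehat x\in S^{j+1}$ of the estimate satisfies $\ip{\widehat\theta}{\widehat x-x^\star}>2\epsilon_j$, so $\ip{\ts}{\widehat x-x^\star}>-2e_{t,j}$.

Chaining these inequalities gives $\Delta_t(x)\le4\epsilon_j+2B_t=8\cdot2^{-(j+1)}+2B_t$ for all $x\in S^{j+1}$. For $x\in S^1$, the claim follows from $\Delta_t(x)\le2$.
\end{proof}

\subsubsection{Bounding the Total Effect of Corruption}

A predictor's estimate is used only when its successor explores. This ties the number of uses to the age.

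\begin{lemma}\label{lem:uses}
Predictor $(j,i)$ has at most $16\ell Dm_{j,i}$ active commit rounds, and at most $24\ell Dm_{j,i}$ active rounds in total. Moreover:
\[
\sum_{t=1}^TB_t\le32J\ell^{3/2}\sqrt D\,C.
\]
\end{lemma}

\begin{proof}
For $i<J$, an active commit round of $(j,i)$ is an active explore round of $(j,i+1)$. By Theorem~\ref{thm:predictor}(a), there are at most $8\ell Dm_{j,i+1}=16\ell Dm_{j,i}$ of them. For $i=J$, there are at most $T\le2^J\le m_{j,J}$. Adding the explore rounds of $(j,i)$ gives the second count.

Let $C_{j,i}$ be the sum of $\bar c_t$ over the active rounds of $(j,i)$. By Cauchy--Schwarz and Theorem~\ref{thm:predictor}(b), the corruption terms of this predictor sum to at most:
\[
\sqrt{16\ell Dm_{j,i}}\cdot\frac{4\ell\,C_{j,i}}{\sqrt{m_{j,i}}}=16\ell^{3/2}\sqrt D\,C_{j,i}.
\]
At most $2J$ predictors are active in any round, so $\sum_{j,i}C_{j,i}\le2JC$.
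\end{proof}

\subsubsection{Bounding the Number of Rounds at Each Scale}

Let $Q=113J\ell D\beta=\Ot(d^2)$. The following bound does not depend on the corruption.

\begin{lemma}\label{lem:labels}
With probability at least $1-Je^{-L}$, for every $j\in[J]$, at most $Q4^j$ rounds have label $j$.
\end{lemma}

\begin{proof}
If a round has label $j\le J$ and no predictor is selected, then it is an active explore round of $(j,0)$. There are at most $8\ell Dm_{j,0}=16J\ell D\beta4^j$ such rounds.

By Lemma~\ref{lem:uses}, the conditional probabilities of selecting a predictor of scale $j$ sum, over all rounds, to at most:
\[
\sum_{i=0}^J24\ell Dm_{j,i}q_i=24(J+1)\ell D\beta4^j\le48J\ell D\beta4^j.
\]
By Lemma~\ref{lem:freedman}(b), with probability at least $1-e^{-L}$, the number of these selections is at most $96J\ell D\beta4^j+L$. We add the two counts, use $L\le\beta$, and take a union bound over $j$.
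\end{proof}

\subsubsection{Final Result}

\begin{theorem}\label{thm:main}
Let $Q'=128J\ell^{3/2}\sqrt D=\Ot(\sqrt d)$. With probability at least $1-\delta$, Algorithm~\ref{alg:main} satisfies, simultaneously for all $\epsilon>0$:
\begin{equation}\label{eq:tail}
\sum_{t:\,\Delta_t(a_t)\ge\epsilon}\Delta_t(a_t)\le\frac{256Q}\epsilon+Q'C+4.
\end{equation}
On this event, if every action of every round has gap either zero or at least $\Delta$, then:
\[
R_T\le\min\left\{\frac{256Q}\Delta,\,32\sqrt{QT}\right\}+Q'C+4
=\Ot\left(\min\left\{\frac{d^2}\Delta,\,d\sqrt T\right\}+\sqrt d\,C\right).
\]
The bound with $32\sqrt{QT}$ holds without any assumption on the gaps.
\end{theorem}

\begin{proof}
We work on the event that Theorem~\ref{thm:predictor}(c) holds for all $J(J+1)$ predictors and that Lemma~\ref{lem:labels} holds. It fails with probability at most $(2\ell J(J+1)+J)e^{-L}\le5J^2\ell e^{-L}=\delta$.

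Fix $\epsilon>0$ and a round with $\Delta_t(a_t)\ge\epsilon$. If $2^{j_t}\ge16/\epsilon$, Lemma~\ref{lem:gap} gives $\Delta_t(a_t)\le\Delta_t(a_t)/2+2B_t$, and hence $\Delta_t(a_t)\le4B_t$. Otherwise, we use Lemma~\ref{lem:gap} as it stands. At most $T\le2^J$ rounds have label $J+1$. So Lemma~\ref{lem:labels} bounds the left-hand side of \eqref{eq:tail} by:
\[
\sum_{j\in[J]:\,2^j<16/\epsilon}Q4^j\cdot8\cdot2^{-j}+T\cdot8\cdot2^{-(J+1)}+4\sum_{t=1}^TB_t
\le\frac{256Q}\epsilon+4+Q'C,
\]
where the last term comes from Lemma~\ref{lem:uses}.

Taking $\epsilon=\Delta$ gives the gap-dependent bound. For the other bound, rounds with gap below $\epsilon$ contribute at most $T\epsilon$, and we take $\epsilon=16\sqrt{Q/T}$.
\end{proof}

\paragraph{Time Complexity}
One iteration of Algorithm~\ref{alg:test} forms $G(\mu_s)$, inverts $\mathcal O(\ell)$ matrices, and computes $|S|$ scores. This takes $\mathcal O(|S|d^2+\ell d^3)$ arithmetic operations. A test has $\mathcal O(1+\log|S|)$ iterations, and a round has at most $J(J+1)$ tests. The updates cost less. Round $t$ therefore takes $\Ot(|\cA_t|d^2+d^3)$ operations, and the state consists of $\Ot(d^2)$ numbers.

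\section{The Price of Corruption}

The worst-case bound in Theorem~\ref{thm:main} is optimal up to logarithmic factors. This follows from two known lower bounds, which hold even for a fixed action set and known $C$.

First, for $T$ at least of order $d^2$, every algorithm has expected regret $\Omega(d\sqrt T)$ on some uncorrupted instance \cite{DHK08}. Second, the term $\sqrt d\,C$ is forced by the misspecified instance of \cite{LSW20}. For completeness, we restate their argument in our model.

\begin{theorem}[after \cite{LSW20}]\label{thm:lower}
Suppose that $\rho=\sqrt{5\log(2T)/d}\le1/2$. For every $C\ge0$ and every algorithm, there is an instance with corruption at most $C$ on which $\E[R_T]\ge\frac14\min\{T,\lfloor C/\rho\rfloor\}$.
\end{theorem}

\begin{proof}
Draw $2T$ vectors independently and uniformly from $\{\pm1/\sqrt d\}^d$. By Hoeffding's inequality, a given pair has inner product larger than $\rho$ in absolute value with probability at most $2(2T)^{-5/2}$. A union bound shows that, for some outcome, no pair does. Use this outcome as the action set of every round, and let $\ts$ be a uniformly random element of it.

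Rewards are noiseless. During the first $n=\min\{T,\lfloor C/\rho\rfloor\}$ rounds, the adversary sets the reward of every action other than $\ts$ to zero, at a cost of at most $\rho$ per round.

Fix the randomness of the algorithm, and consider the first $n\le T$ actions that it plays when it observes only zeros. With probability at least $1/2$, none of them is $\ts$. In that case the algorithm does play these actions, and each has gap at least $1-\rho\ge1/2$.
\end{proof}

If $\rho>1/2$, then $\sqrt d=\mathcal O(\sqrt{\log T})$, and a simpler instance suffices. Take two opposite unit actions, let $\ts$ be one of them at random, and report zero rewards in the first $\min\{T,\lfloor C\rfloor\}$ rounds. Each of these rounds has expected regret one.

Combining these bounds with Theorem~\ref{thm:main} for $\delta=1/T$, we find that for $T$ at least of order $d^2$ the minimax regret is:
\[
\widetilde\Theta\left(\min\left\{T,\;d\sqrt T+\sqrt d\,C\right\}\right).
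\]
Up to logarithmic factors, neither adaptive action sets nor ignorance of $C$ makes the problem harder.

\section{Open Problems}

We leave three questions.
\begin{itemize}
\item We did not optimize the logarithmic factors. In particular, we do not know whether the coefficient of $C$ can be made independent of $T$.
\item Our algorithm enumerates the actions. Can the same regret be obtained efficiently when $\cA_t$ is available only through a linear optimization oracle?
\item Do the counters extend to linear MDPs, with a bound that depends on the action gaps and is additive in an unknown $C$? The obstacle is that a check made at one step changes the states visited at later steps.
\end{itemize}

\appendix

\section*{AI Use Statement}
This paper, including its proofs, was written by an AI system. It has not been refereed or formally verified.

\section{Proof of Lemma~\ref{lem:noise}}\label{app:noise}

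We use a standard form of Freedman's inequality; see, for instance, \cite{BLL11}.

\begin{lemma}\label{lem:freedman}
Let $X_t$ and $Y_t$ be $\cF_{t+1}$-measurable, and let $\eta>0$. Each of the following holds with probability at least $1-e^{-L}$, simultaneously for all $t\le T$.
\begin{enumerate}
\item[(a)] If $\E_s[X_s]=0$ and $|X_s|\le1/\eta$ for all $s$, then $\sum_{s\le t}X_s\le\eta\sum_{s\le t}\E_s[X_s^2]+L/\eta$.
\item[(b)] If $Y_s\in[0,1]$ for all $s$, then $\sum_{s\le t}Y_s\le2\sum_{s\le t}\E_s[Y_s]+L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $e^z\le1+z+z^2$ for $z\le1$, the process $\exp\big(\sum_{s\le t}(\eta X_s-\eta^2\E_s[X_s^2])\big)$ is a nonnegative supermartingale that starts at one. Ville's inequality gives (a). For (b), apply (a) with $X_s=Y_s-\E_s[Y_s]$ and $\eta=1$, noting that $\E_s[X_s^2]\le\E_s[Y_s]$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:noise}]
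Let $\zeta_t=\sqrt q\,\xi_t$ and $\Phi_t=q\|Z_t\|_{V_t^{-1}}^2$. We must show that $\Phi_t\le\Gamma$ for all $t$.

\paragraph{Step 1. Size of the increments}
In an active round, $\xi_t$ is the centered version of $(\chi_t/q)P_ta_ty_t$. Since $|y_t|\le1$, Lemma~\ref{lem:parallel}(b) gives:
\[
\E_t[\zeta_t\zeta_t^\top]\preceq P_tG_tP_t^\top\preceq\Lambda_t.
\]
By Lemmas~\ref{lem:parallel}(c) and~\ref{lem:dichotomy}, every $x\in S_t$ satisfies $\|P_tx\|_{V_t^{-1}}^2\le\tau\|x\|_{G_t^+}^2\le4d/m$. Centering at most doubles the largest possible norm, so:
\[
\|\zeta_t\|_{V_t^{-1}}^2\le q\cdot\frac{4}{q^2}\cdot\frac{4d}m=\frac{16d}{mq}\le1.
\]
Both bounds are trivial in inactive rounds.

\paragraph{Step 2. A recursion for the potential}
Expanding $V_{t+1}V_t^{-1}V_{t+1}=V_{t+1}+\Lambda_t+\Lambda_tV_t^{-1}\Lambda_t$ shows that:
\[
V_t^{-1}-V_{t+1}^{-1}\succeq V_{t+1}^{-1}\Lambda_tV_{t+1}^{-1}.
\]
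Let $w_t=\sqrt q\,V_{t+1}^{-1}Z_t$, which is $\cF_t$-measurable, and let $Y_t=\|\zeta_t\|_{V_{t+1}^{-1}}^2$. Then:
\begin{equation}\label{eq:recursion}
\Phi_{t+1}\le\Phi_t-\|w_t\|_{\Lambda_t}^2+2\ip{w_t}{\zeta_t}+Y_t.
\end{equation}

\paragraph{Step 3. Concentration}
By Step~1, $Y_t\in[0,1]$. Moreover, by the concavity of $\log\det$:
\[
\E_t[Y_t]\le\tr(V_{t+1}^{-1}\Lambda_t)\le\log\det V_{t+1}-\log\det V_t.
\]
Thus Lemma~\ref{lem:freedman}(b) and \eqref{eq:cap} give $\sum_{s\le t}Y_s\le2D+L$ for all $t$, with probability at least $1-e^{-L}$.

Next, let $X_t=2\ip{w_t}{\zeta_t}\,\mathbb I\{\Phi_t\le\Gamma\}$. Cauchy--Schwarz and Step~1 give $|\ip{w_t}{\zeta_t}|\le\sqrt{\Phi_t}$, so $|X_t|\le2\sqrt\Gamma$. Also, $\E_t[X_t]=0$ and $\E_t[X_t^2]\le4\|w_t\|_{\Lambda_t}^2$. We apply Lemma~\ref{lem:freedman}(a) with $\eta=1/(2\sqrt\Gamma)\le1/4$. With probability at least $1-e^{-L}$, for all $t$:
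\[
\sum_{s\le t}X_s\le\sum_{s\le t}\|w_s\|_{\Lambda_s}^2+2L\sqrt\Gamma.
\]

\paragraph{Step 4. Induction}
We work on both events. Clearly $\Phi_1=0$. If $\Phi_s\le\Gamma$ for all $s\le t$, then $X_s=2\ip{w_s}{\zeta_s}$ for these $s$, and summing \eqref{eq:recursion} gives:
\[
\Phi_{t+1}\le2L\sqrt\Gamma+2D+L\le\frac\Gamma2+2L^2+2D+L\le\Gamma.
\]
The last step uses $\Gamma/2=2D+3L^2$ and $L\ge1$.
\end{proof}

\end{document}
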